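\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Falg}{\FF_{\mathrm{alg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{romanenumerate}
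 {\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}%
  \setlength{\itemsep}{4pt}}
 {\end{enumerate}}

\begin{document}

\title[Cayley algebras and $G_2$ in low characteristics: short proofs]
{Short proofs of some theorems on Cayley algebras and $G_2$ in low characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short proofs are given of the theorems of Castillo-Ramirez and Elduque on derivations of Cayley algebras in characteristics $7$, $3$ and $2$. In characteristic $7$, a Wronskian embeds all the twisted forms of the Witt algebra in $G_2$ at once, and two linear equations settle the classification of invariant products on which the conjugacy of these embeddings depends. In characteristics $3$ and $2$, the automorphisms of the Lie algebra of derivations are computed directly over any commutative ring of scalars, from the Killing form and from the squaring map respectively. No smoothness argument, computation of outer derivations, or previous knowledge of the automorphism group is needed.
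\end{abstract}

\maketitle


\section{Introduction}

Let $\cC$ be a Cayley algebra over a field $\FF$, with norm $q$ and polar form $b_q$, and let $\cC^0$ be the subspace orthogonal to $1$. The following facts are standard (see \cite[Chapters 1 and 2]{SV} and \cite[Chapter 4]{EK}). In any characteristic, $\Der(\cC)$ has dimension $14$. Its elements satisfy $d(1)=0$ and $b_q(d(x),x)=0$, and so they preserve $\cC^0$. Over an algebraic closure $\Falg$, the algebra $\cC$ becomes the split Cayley algebra $\cC_s$. The latter has a basis formed by orthogonal idempotents $p_1,p_2$ with sum $1$ and elements $u_i,v_i$ ($i$ modulo $3$), whose remaining nonzero products are
\begin{equation}\label{eq:table}
\begin{gathered}
p_1u_i=u_ip_2=u_i,\quad p_2v_i=v_ip_1=v_i,\quad u_iv_i=-p_1,\quad v_iu_i=-p_2,\\
u_iu_{i+1}=-u_{i+1}u_i=v_{i+2},\qquad v_iv_{i+1}=-v_{i+1}v_i=u_{i+2}.
\end{gathered}
\end{equation}
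The Chevalley algebra of type $G_2$ is $\Der(\cC_s)$.

In characteristic not $2$, the product of $x,y\in\cC^0$ decomposes as
\begin{equation}\label{eq:product}
xy=\langle x,y\rangle 1+x\times y,\qquad
\langle x,y\rangle:=-\tfrac12 b_q(x,y),\quad x\times y:=\tfrac12[x,y]\in\cC^0.
\end{equation}
The form $\langle x,y\rangle$ is nondegenerate on $\cC^0$, the form $\langle x\times y,z\rangle$ is alternating, and
\begin{equation}\label{eq:double}
y\times(y\times x)=\langle y,y\rangle x-\langle x,y\rangle y.
\end{equation}
In particular, $y\times\cC^0\neq0$ if $y\ne0$. We record a well-known consequence. Throughout, $R$ is a unital commutative associative $\FF$-algebra, and a subscript $R$ means extension of scalars.

\begin{lemma}\label{le:extend}
Let $\cC$ and $\tilde\cC$ be Cayley algebras over a field of characteristic not $2$. Any $R$-linear bijection $\theta:\cC^0_R\to\tilde\cC^0_R$ that preserves $\times$ extends uniquely to an isomorphism $\cC_R\to\tilde\cC_R$.
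\end{lemma}

\begin{proof}
Given $0\ne y\in\cC^0$, pick $x\in\cC^0$ with $y\times x\neq0$. By \eqref{eq:double}, $y\times(y\times(y\times x))=\langle y,y\rangle\, y\times x$. Applying $\theta$ we get $\langle\theta y,\theta y\rangle=\langle y,y\rangle$, because $y\times x$ has zero annihilator in $R$. Now polarize and use \eqref{eq:product}.
\end{proof}

Castillo-Ramirez and Elduque \cite{CE} described the exceptional behaviour of $\Der(\cC)$ in characteristics $7$, $3$ and $2$. Our purpose is to prove their main results in each of these characteristics, in full generality, by simpler means. None of their results is assumed.

Section \ref{se:7} deals with characteristic $7$. That $G_2$ then contains the Witt algebra goes back to Premet \cite{Premet}; see also \cite{HS}. In \cite{CE} the embedding is obtained from Dixmier's transvectant model of $\cC_s$, by checking a polynomial identity for the structure constants, and is then adapted to the twisted forms. Here it comes from the invariance of the Wronskian (Section \ref{ss:wronskian}). The classification of invariant products on restricted irreducible modules is done in \cite{CE} through nonlinear equations in the weight, with separate arguments for $p=5$ and $p=11$. We reduce it to the equations $3n=2$ and $5n=8$ (Section \ref{ss:products}). Conjugacy is deduced from this classification, as in \cite{CE}, but the subalgebra structure of $G_2$ plays no role (Section \ref{ss:embeddings}).

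In Section \ref{se:3} we show that $\AAut(\cC)\cong\AAut(\Der(\cC))$ in characteristic $3$, where $\AAut$ denotes the automorphism group scheme. As in \cite{CE}, automorphisms are restricted to the ideal of inner derivations of $\cC^0$. We use that this ideal is the radical of the Killing form, which makes the argument valid over any $R$. The study of $\Der(\Der(\cC))$ and of smoothness is thereby avoided.

Section \ref{se:2} concerns characteristic $2$, where $\Der(\cC)\cong\frpsl_4(\FF)$ and the automorphism group scheme is $\mathbf{PGSp}_6$. The proof of the second fact in \cite{CE} needs the dimension of $\Der(\frpsl_4(\FF))$, and also the automorphism group over $\Falg$, which is quoted from \cite{Hogeweij}. The recent treatment of all classical simple Lie algebras by Kochetov and Yadav \cite{KY} likewise combines smoothness with the known groups of points \cite{Steinberg}. We extend each automorphism to the algebra of $6\times6$ matrices by constructing matrix units.

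Besides textbook material, two classical results on the Witt algebra are quoted, both of which are also used in \cite{CE}: the list of its restricted irreducible modules and the list of its twisted forms. They are stated where they are needed.

\medskip


\section{Characteristic $7$}\label{se:7}

Let $\FF$ have characteristic $p\geq5$. For $\alpha\in\FF$, let $\cO^\alpha:=\FF[T]/(T^p-\alpha)$, let $t$ be the class of $T$, and write $\partial f=f'$ for the derivative with respect to $t$. The Lie algebra $W^\alpha:=\Der(\cO^\alpha)=\cO^\alpha\partial$ is simple, and $W:=W^0$ is the Witt algebra. For $a\in\FF$, the module $D^\alpha_a$ of \emph{densities of weight $a$} is the space $\cO^\alpha$, with basis $m_i:=t^i$ ($0\le i\le p-1$) and action
\[
(\xi\partial)(f):=\xi f'+a\xi'f.
\]
Over $\Falg$, the change of variable $t\mapsto t-\alpha^{1/p}$ identifies $W^\alpha$ with $W$ and $D_a^\alpha$ with $D_a^0$.

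\subsection{The Wronskian construction}\label{ss:wronskian}

Multiplication is an invariant map $D^\alpha_a\times D^\alpha_a\to D^\alpha_{2a}$. The Wronskian
\[
\Wr(f,g,h):=\det\begin{pmatrix} f&g&h\\ f'&g'&h'\\ f''&g''&h''\end{pmatrix}
\]
is an invariant map $D^\alpha_a\times D^\alpha_a\times D^\alpha_a\to D^\alpha_{3a+3}$. Indeed, $\xi\partial$ acts on a column $\mathbf f=(f,f',f'')^{\mathsf T}$ by $\mathbf f\mapsto\xi\mathbf f'+B\mathbf f$, where $B$ is triangular with diagonal entries $a\xi'$, $(a+1)\xi'$, $(a+2)\xi'$. Finally, let $\int f$ be the coordinate of $f$ at $m_{p-1}$. This linear form vanishes on derivatives, so it is invariant on $D^\alpha_1$, where $(\xi\partial)(f)=(\xi f)'$.

Now let $p=7$ and $a=4$, so that $2a=3a+3=1$. Then $D^\alpha_4$ has the two invariant forms
\[
(f\,|\,g):=\int fg,\qquad \omega(f,g,h):=4\int\Wr(f,g,h).
\]
For distinct $i,j,k$ we have $\Wr(m_i,m_j,m_k)=(j-i)(k-i)(k-j)t^{i+j+k-3}$, by Vandermonde's formula. The exponents $i+j$ and $i+j+k-3$ are at most $12$, so neither form depends on $\alpha$. Thus $(m_i\,|\,m_j)=\delta_{i+j,6}$, and the nonzero values of $\omega$ for $i<j<k$ are those with $i+j+k=9$:
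\[
\begin{array}{c|ccccc}
(i,j,k)&(0,3,6)&(1,3,5)&(2,3,4)&(0,4,5)&(1,2,6)\\ \hline
\omega(m_i,m_j,m_k)&-1&1&1&3&3
\end{array}
\]

Compare this with the basis $w:=p_2-p_1$, $\hat u_i:=3u_i$, $\hat v_i:=-3v_i$ of $\cC_s^0$, which is taken from \cite[Remark 1]{CE}. By \eqref{eq:table},
\[
w^2=1,\quad \hat u_i\hat v_i=1-w,\quad \hat u_iw=\hat u_i,\quad
\hat u_1\hat u_2=-3\hat v_3,\quad \hat v_1\hat v_2=3\hat u_3,
\]
and, up to the order of the arguments, the only nonzero values of $\langle x,y\rangle$ and $\langle x\times y,z\rangle$ on this basis are
\[
\langle w,w\rangle=\langle\hat u_i,\hat v_i\rangle=\langle\hat u_i\times w,\hat v_i\rangle=1,\qquad
\langle\hat u_2\times\hat u_1,\hat u_3\rangle=\langle\hat v_1\times\hat v_2,\hat v_3\rangle=3.
\]
Hence the identification
\begin{equation}\label{eq:identify}
(m_0,m_1,\dots,m_6)=(\hat v_3,\hat u_2,\hat u_1,w,\hat v_1,\hat v_2,\hat u_3)
\end{equation}
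of $D_4^\alpha$ with $\cC_s^0$ turns $(x\,|\,y)$ into $\langle x,y\rangle$ and $\omega(x,y,z)$ into $\langle x\times y,z\rangle$. Both terms of \eqref{eq:product} are therefore $W^\alpha$-invariant. Since $W^\alpha$ is simple and acts nontrivially, we have proved:

\begin{theorem}\label{th:existence}
Let $\FF$ have characteristic $7$ and let $\alpha\in\FF$. The action of $W^\alpha$ on $D^\alpha_4=\cC_s^0$, extended by zero on the unity of $\cC_s$, is an embedding $\rho_\alpha:W^\alpha\to\Der(\cC_s)$.
\end{theorem}

Taking $k\equiv 2-i-j \pmod 7$ in Vandermonde's formula, we find
\begin{equation}\label{eq:mimj}
m_i\times m_j=2(j-i)(4i+j-1)(4j+i-1)\,m_{i+j-3},
\end{equation}
where the coefficient vanishes unless $0\le i+j-3\le6$. So $(D^0_4,\times)$ is precisely the module $V_6$, with its product, of \cite{CE}. Up to a scalar, this product is Grozman's operator \cite{Grozman} on densities of weight $-2/3$. The invariance of the Wronskian and its duality with Grozman's operator are classical in characteristic $0$ (see \cite{FF}), and invariant operators on densities in positive characteristic are studied, with computer assistance, in \cite{BL}.

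\smallskip

\subsection{Modules with an invariant product}\label{ss:products}

Let $\FF$ be algebraically closed of characteristic $p\geq5$. Put $M_n:=D^0_{-n}$ for $1\leq n\leq p-2$, and let $M_{p-1}$ be the submodule of $D_1^0$ spanned by $m_0,\dots,m_{p-2}$. (Differentiation gives $D^0_0/\FF m_0\cong M_{p-1}$.) Chang's theorem \cite{Chang} (see also \cite{FN}) says that $M_1,\dots,M_{p-1}$ are, up to isomorphism and without repetition, the nontrivial restricted irreducible modules for $W$. The adjoint module is $M_1$. The elements $e_k:=t^{k+1}\partial$, $-1\le k\le p-2$, act on $M_n$ by
\begin{equation}\label{eq:action}
e_k(m_j)=\bigl(j-n(k+1)\bigr)m_{j+k},
\end{equation}
where basis vectors with index out of range are zero. A bilinear product on a module is \emph{invariant} if $W$ acts by derivations of it.

\begin{theorem}[{\cite[Theorem 4]{CE}}]\label{th:products}
Let $\FF$ be algebraically closed of characteristic $p\geq5$. A restricted irreducible module for $W$, other than the trivial and the adjoint ones, has a nonzero invariant product if and only if $p=7$ and the module is isomorphic to $M_3=D^0_4$. The product is then a scalar multiple of \eqref{eq:mimj}.
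\end{theorem}

\begin{proof}
Existence was shown in Section \ref{ss:wronskian}. Let $\cdot$ be a nonzero invariant product on $M_n$, with $2\le n\le p-1$.

\begin{romanenumerate}
\item Let $\ell$ be the left multiplication by $m_0$. The left annihilator of $M_n$ is a proper submodule, hence zero, so $\ell\ne0$. Invariance gives $[\partial,\ell]=0$ and $[e_0,\ell]=-n\ell$. As $\partial=e_{-1}$ has a single Jordan block, $\ell$ is a polynomial in $\partial$. As $[e_0,\partial^k]=-k\partial^k$, we get $\ell=\gamma\partial^n$ with $0\neq\gamma\in\FF$. Thus the linear map that sends an invariant product to its $\ell$ is injective, with values in $\FF\partial^n$, and the product is unique up to scalars. Moreover $n\leq p-2$, because $\partial^{p-1}$ vanishes on $M_{p-1}$.

\item For $0\le k\le n$, let $c_k$ be the coordinate of $m_k\cdot m_{n-k}$ at $m_0$. Then $c_0=n!\,\gamma\neq0$. For $1\le k\le n$, apply $e_k$ to $m_0\cdot m_{n-k}$ and to $m_{n-k}\cdot m_0$. The results have zero coordinate at $m_0$, so \eqref{eq:action} yields
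\[
n(k+1)c_k+k(n+1)c_0=0,\qquad n(k+1)c_{n-k}+k(n+1)c_n=0.
\]
The first relation with $k=n$ gives $c_n=-c_0$, and then the sum of the two gives $c_k+c_{n-k}=0$. For $0<k<n$, substitute here the values of $c_k$ and $c_{n-k}$ provided by the first relation:
\[
\frac{k}{k+1}+\frac{n-k}{n-k+1}=0,\qquad\text{that is,}\qquad 2k(n-k)+n=0\ \text{ in }\FF.
\]
For $k=1$ this reads $3n=2$, which excludes $n=2$. So $k=2$ is allowed too, and gives $5n=8$. Hence $14=5(3n-2)-3(5n-8)=0$, so that $p=7$ and $n=3$.\qedhere
\end{romanenumerate}
\end{proof}

\smallskip

\subsection{Conjugacy of the embeddings}\label{ss:embeddings}

Any twisted form of $W$, that is, any Lie algebra over $\FF$ that becomes isomorphic to $W$ over $\Falg$, is isomorphic to $W^\alpha$ for some $\alpha\in\FF$ \cite{AS,Wa71}.

\begin{theorem}[{cf.\ \cite[Theorems 6 and 7, Remark 8]{CE}}]\label{th:conjugacy}
Let $\cC$ be a Cayley algebra over an arbitrary field $\FF$ of characteristic $7$, and let $\rho:W^\alpha\to\Der(\cC)$ be an embedding. There is a unique isomorphism $\theta:\cC_s\to\cC$ such that $\rho(x)=\theta\rho_\alpha(x)\theta^{-1}$ for all $x\in W^\alpha$.

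Consequently, a twisted form of $W$ embeds in $\Der(\cC)$ if and only if $\cC$ is split, and in that case all its embeddings are conjugate under $\Aut(\cC)$.
\end{theorem}

\begin{proof}
In the first two steps we suppose that $\FF$ is algebraically closed and $\alpha=0$, and we show that $\cC^0\cong M_3$.

\begin{romanenumerate}
\item \emph{Every composition factor $N$ of $\cC^0$ is restricted.} For $x\in W$, the operator $\rho(x)^7-\rho(x^{[7]})$ commutes with $\rho(W)$, so it acts on $N$ as a scalar $\lambda$. If $N=\cC^0$, then $\lambda=0$ because the operator is skew for $\langle\ ,\ \rangle$. If $\dim N<7$, take traces. The elements of $W=[W,W]$ have trace zero on $N$, and hence so do their seventh powers. Thus $\lambda\dim N=0$, and again $\lambda=0$.

\item Since $\rho(W)$ is not nilpotent, some composition factor is nontrivial. So either $\cC^0$ is irreducible, or its composition factors have dimensions $6$ and $1$. In the second case, a proper nonzero submodule or its orthogonal has dimension $6$. In both cases $\cC^0$ contains some $M_n$, with basis $m_0,\dots,m_r$, where $r=5$ or $6$.

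The form $\langle\ ,\ \rangle$ is nonzero on $M_n$, as $\dim M_n>3$, and so it is nondegenerate there. Now $m_0$ is orthogonal to $\partial M_n$, so $\langle m_0,m_r\rangle\neq0$. The equality $\langle\partial^rm_r,m_r\rangle=(-1)^r\langle m_r,\partial^rm_r\rangle$ then forces $r=6$, and invariance under $e_0$ gives $(6-2n)\langle m_0,m_6\rangle=0$. Hence $\cC^0\cong M_3$.

\item Let $\FF$ and $\alpha$ be arbitrary. The space $\Hom_{W^\alpha}(\cC_s^0,\cC^0)$ commutes with extension of scalars. By (ii) and Schur's Lemma, it is spanned by a bijection $\psi$. By Theorem \ref{th:products}, applied over $\Falg$, there is a scalar $c\ne0$ with $\psi(x)\times\psi(y)=c\,\psi(x\times y)$ for all $x,y$. This scalar lies in $\FF$, since both products are defined over $\FF$. So $\theta=c^{-1}\psi$ is the only module isomorphism that preserves $\times$, and Lemma \ref{le:extend} finishes the proof.\qedhere
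\end{romanenumerate}
\end{proof}

\medskip


\section{Characteristic $3$}\label{se:3}

Let $\FF$ have characteristic $3$ and put $\frg:=\Der(\cC)$. In an alternative algebra, $[x,yz]-[x,y]z-y[x,z]$ is three times an associator, so $\ad_x:y\mapsto[x,y]$ belongs to $\frg$. The map $x\mapsto\ad_x$ is injective on $\cC^0$, and
\begin{equation}\label{eq:inner}
[d,\ad_x]=\ad_{d(x)}\qquad(d\in\frg,\ x\in\cC^0).
\end{equation}
The next lemma is an instance of the known degeneration of the Killing form along the short roots (cf.\ \cite{GN}).

\begin{lemma}\label{le:killing}
The radical of the Killing form $\kappa$ of $\frg$ is $\ad_{\cC^0}$.
\end{lemma}

\begin{proof}
We may extend scalars and take $\cC=\cC_s$. Let $U$ and $U^*$ be the spans of the $u_i$ and of the $v_i$. By \eqref{eq:table}, $\frsl_3(\FF)$ acts by derivations: naturally on $U$, dually on $U^*$, and trivially on $p_1,p_2$. It contains the identity matrix $I$, which acts as $\ad_{p_2-p_1}$. By \eqref{eq:inner} and a dimension count,
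\[
\frg=\frsl_3(\FF)\oplus\ad_U\oplus\ad_{U^*},
\]
the summands being the eigenspaces of $[I,\cdot\,]$ for $0$, $1$ and $-1$. In particular the first summand is orthogonal to the other two. On it, $\kappa(x,y)=(6+1+1)\operatorname{tr}(xy)$, a form of rank $7$ with radical $\FF I$. So the radical of $\kappa$ has dimension at most $7$ and contains $I$. Being an ideal, it contains $\FF I+[I,\frg]=\ad_{\cC^0}$, of dimension $7$.
\end{proof}

\begin{theorem}[{\cite[Theorem 10]{CE}}]\label{th:3}
For any Cayley algebra $\cC$ in characteristic $3$, conjugation gives an isomorphism of affine group schemes $\Ad:\AAut(\cC)\to\AAut(\frg)$.
\end{theorem}

\begin{proof}
Any $\varphi\in\Aut_R(\frg_R)$ preserves the Killing form of $\frg_R$, and hence its radical, which is $\ad_{\cC^0_R}$ because $R$ is free over $\FF$. So there is a unique $R$-linear bijection $\theta$ of $\cC_R^0$ with $\varphi(\ad_x)=\ad_{\theta(x)}$. Applying $\varphi$ to \eqref{eq:inner} we get
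\[
\varphi(d)(\theta(x))=\theta(d(x))\qquad(d\in\frg_R,\ x\in\cC^0_R).
\]
For $d=\ad_y$ this says that $\theta$ preserves $\times$, so $\theta$ extends to an automorphism of $\cC_R$ by Lemma \ref{le:extend}. For arbitrary $d$ it says that $\varphi=\Ad(\theta)$. Any preimage $\theta$ of $\varphi$ must satisfy $\varphi(\ad_x)=\ad_{\theta(x)}$, so there is only one.
\end{proof}

By faithfully flat descent, the isomorphism classes of twisted forms of a finite-dimensional algebra $\cA$, with or without involution, are classified by $H^1(\Falg/\FF,\AAut(\cA))$ \cite[Chapter 17]{Wa79}. So a construction that commutes with extension of scalars, and induces an isomorphism of automorphism group schemes, induces a bijection on these classes. We apply this to Theorem \ref{th:3} and to Lemma \ref{le:extend}, recalling that $(\cC_s^0,[\ ,\ ])\cong\frpsl_3(\FF)$ \cite[Theorem 4.26]{EK}.

\begin{corollary}
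In characteristic $3$, the isomorphism classes of Cayley algebras correspond bijectively to those of twisted forms of $\Der(\cC_s)$, through $\cC\mapsto\Der(\cC)$, and to those of twisted forms of $\frpsl_3(\FF)$, through $\cC\mapsto\cC^0$.
\end{corollary}

\medskip


\section{Characteristic $2$}\label{se:2}

Let $\FF$ have characteristic $2$. Let $V$ be a six-dimensional space with a nondegenerate alternating form $\beta$, and let $\sigma$ be the adjoint involution of $\cA:=\End(V)$. Any such $V$ is an orthogonal sum of three hyperbolic planes. Hence $\cA=M_3(\cQ)$, with $\cQ:=M_2(\FF)$, and $\sigma(aE_{ij})=\bar aE_{ji}$, where $\bar a$ is the adjugate of $a\in\cQ$. Write $\varepsilon_i:=E_{ii}$ and, for $i\ne j$, $a[ij]:=aE_{ij}+\bar aE_{ji}=\bar a[ji]$.

The space
\[
\cJ:=\{x\in\cA:\beta(xv,v)=0\ \ \forall v\in V\}
\]
consists of the $\sigma$-symmetric matrices with scalar diagonal blocks, so it is spanned by the $\varepsilon_i$ and the $a[ij]$. Thus $\cJ=\FF1\oplus\cL$, where $\cL$ is the span of the $\varepsilon_i+\varepsilon_j$ and the $a[ij]$, and $\dim\cL=14$. For $\{i,j,k\}=\{1,2,3\}$,
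\begin{equation}\label{eq:relations}
\begin{gathered}
{}[\varepsilon_i,a[ij]]=[\varepsilon_j,a[ij]]=a[ij],\qquad [\varepsilon_k,a[ij]]=0,\\
a[ij]^2=\det(a)(\varepsilon_i+\varepsilon_j),\qquad [a[ij],c[jk]]=(ac)[ik].
\end{gathered}
\end{equation}
Since $(x+y)^2=x^2+y^2+[x,y]$, these relations show that $\cL_R$ is closed under brackets and squares, and that $[\cJ,\cJ]=\cL$. An element of $\cJ_R$ that commutes with all the $\varepsilon_i+\varepsilon_j$ and $1[ij]$ is a scalar, so $\cL_R$ has trivial center.

The derived algebra of $\Skew(\cA,\sigma)=\{x:\sigma(x)=x\}$ is $\cJ$. Indeed, a bracket $[x,y]=xy+\sigma(xy)$ lies in $\cJ$, and the derived algebra contains both $\cL$ and the $\varepsilon_i$, as $1\in\cQ$ is a commutator of traceless matrices. Therefore
\begin{equation}\label{eq:derived}
\cL=\Skew(\cA,\sigma)^{(2)}.
\end{equation}

The two representations in the next proof are those of \cite{CE}. Mapping to $\cJ/\FF1$ removes the need to know that the algebras are simple.

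\begin{theorem}[{\cite[Theorem 15]{CE}}]\label{th:psl4}
In characteristic $2$, $\Der(\cC)\cong\cL\cong\frpsl_4(\FF)$ for every Cayley algebra $\cC$.
\end{theorem}

\begin{proof}
The three algebras have dimension $14$, so it is enough to embed $\Der(\cC)$ and $\frpsl_4(\FF)$ in $\cJ/\FF1\cong\cL$.

Take $V=\cC^0/\FF1$, with the form induced by $b_q$. As $b_q(d(x),x)=0$, we obtain a homomorphism $\Der(\cC)\to\cJ/\FF1$. To see that it is injective we may assume $\cC=\cC_s$. An element $d$ of the kernel acts on $\cC^0$ by $d(x)=\mu x+\lambda(x)1$, with $\mu\in\FF$ and $\lambda$ a linear form. Applying $d$ to $v_{i+2}=u_iu_{i+1}$ gives
\[
\mu v_{i+2}+\lambda(v_{i+2})1=\lambda(u_i)u_{i+1}+\lambda(u_{i+1})u_i.
\]
All four coefficients vanish, so $d$ kills the generators $u_i,v_i$ of $\cC_s$, and $d=0$.

Now take $V=\bigwedge^2\FF^4$, with the polar form of the Pfaffian. The Pfaffian is invariant under $\mathbf{SL}_4$, so we obtain a homomorphism $\frsl_4(\FF)\to\cJ/\FF1$. A matrix in the kernel acts on $V$ as a scalar, so it preserves every plane of $\FF^4$, and hence every line. The kernel thus consists of the scalar matrices.
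\end{proof}

It remains to find the automorphisms of $\cL$. They preserve squares, which puts them within reach of the matrix unit method of Jacobson and Rickart \cite{JR} for Jordan homomorphisms of hermitian matrices. Step (iii) below is an adaptation of that method.

\begin{theorem}[{\cite[Theorem 17]{CE}}]\label{th:2}
In characteristic $2$, restriction is an isomorphism of affine group schemes $\AAut(\cA,\sigma)\to\AAut(\cL)$. Hence $\AAut(\Der(\cC))\cong\AAut(\cA,\sigma)=\mathbf{PGSp}_6$ for every Cayley algebra $\cC$.
\end{theorem}

\begin{proof}
Restriction is well defined by \eqref{eq:derived}. Since $\varepsilon_i\,a[ij]=aE_{ij}$, the unital algebra $\cA_R$ is generated by $\cL_R$. So any $\varphi\in\Aut_R(\cL_R)$ has at most one extension to a unital endomorphism $\Phi$ of the $R$-algebra $\cA_R$. It suffices to show that $\Phi$ always exists: by uniqueness, the extension of $\varphi^{-1}$ is then its inverse, and $\sigma\Phi\sigma=\Phi$.

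\begin{romanenumerate}
\item We have $\ad_{x^2}=(\ad_x)^2$, and $\cL_R$ has trivial center, so $\varphi(x^2)=\varphi(x)^2$. Extend $\varphi$ to $\cJ_R$ by $\varphi(1)=1$; it still preserves brackets and squares. The elements $f_i:=\varphi(\varepsilon_i)$ are thus commuting idempotents with sum $1$, and together with the $\varphi(a[ij])$, $a\in\cQ_R$, they satisfy the relations \eqref{eq:relations}.

\item \emph{The $f_i$ are orthogonal.} An idempotent matrix $e$ that vanishes modulo every maximal ideal of $R$ is zero, since $1-e$ is invertible. Taking $e=f_if_j$, we may assume in this step that $R$ is a field. Then $V_R=V_1\oplus V_2\oplus V_3\oplus V_0$, where $(f_1,f_2,f_3)$ acts on the summands as $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$.

By \eqref{eq:relations}, $\varphi(a[ij])$ maps $V_i$ to $V_j$ and $V_j$ to $V_i$, and its square on $V_i\oplus V_j$ is $\det(a)$. Taking $a=1$ shows that $V_1,V_2,V_3$ have a common dimension $r$. We have $r\neq0$ because $f_1+f_2\ne0$, and $r\neq1$ because $\det$ is not a product of two linear forms on $\cQ_R$. So $r=2$ and $V_0=0$, as required.

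\item Let $\{i,j,k\}=\{1,2,3\}$ and $x=\varphi(a[ij])$. From $x=f_ix+xf_i$ and $f_kx=xf_k$ we get $f_kx=xf_k=0$ and $f_ix=xf_j$. Hence
\[
\varphi_{ij}(a):=f_i\,\varphi(a[ij])\in f_i\cA_Rf_j,\qquad
\varphi(a[ij])=\varphi_{ij}(a)+\varphi_{ji}(\bar a).
\]
Apply $\varphi$ to the second line of \eqref{eq:relations} and multiply on the left by $f_i$:
\begin{equation}\label{eq:units}
\varphi_{ij}(1)\varphi_{ji}(1)=f_i,\qquad \varphi_{ij}(a)\varphi_{jk}(c)=\varphi_{ik}(ac).
\end{equation}
So the elements $f_{ii}:=f_i$ and $f_{ij}:=\varphi_{ij}(1)$ form a system of matrix units.

By \eqref{eq:units}, $\varphi_{ij}(a)=f_{ik}\varphi_{kj}(a)=\varphi_{ik}(a)f_{kj}$. Hence $\eta(a):=f_{1i}\varphi_{ij}(a)f_{j1}$ is unchanged when $(i,j)$ is replaced by $(k,j)$ or $(i,k)$, and so it is the same for all six pairs. By \eqref{eq:units} again, $\eta:\cQ_R\to f_1\cA_Rf_1$ is a unital homomorphism. Therefore
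\[
\Phi(aE_{lm}):=f_{l1}\,\eta(a)\,f_{1m}\qquad(1\le l,m\le3)
\]
defines a unital endomorphism of $\cA_R$. It sends $\varepsilon_i$ to $f_i$, and $aE_{ij}$ to $\varphi_{ij}(a)$ for $i\neq j$, so it extends $\varphi$.\qedhere
\end{romanenumerate}
\end{proof}

The twisted forms of $(\cA,\sigma)$ are the central simple algebras of degree $6$ with a symplectic involution. By \eqref{eq:derived} and Theorems \ref{th:psl4} and \ref{th:2}, descent applies as in Section \ref{se:3}.

\begin{corollary}
In characteristic $2$, the twisted forms of $\frpsl_4(\FF)$ are the Lie algebras $\Skew(\cB,\tau)^{(2)}$, with $\cB$ central simple of degree $6$ and $\tau$ a symplectic involution. The Lie algebra determines $(\cB,\tau)$ up to isomorphism.
\end{corollary}

\bigskip

\end{document}
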